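# Random Chords of Convex Plane Bodies, Halving Lines and Bisection Envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The line through two uniform random points of a convex plane body divides it into two parts. We show that the relative area of the smaller part is stochastically largest for triangles and smallest for ellipses. It follows that, for $n$ random points and every $k\le n/2-1$, the expected number of $(\le k)$-sets is minimized only by triangles and maximized only by ellipses. This extends the theorems of Blaschke, Groemer, Dalla–Larman and Giannopoulos from the convex hull to all levels, and gives sharp bounds for the expected number of halving lines. We also prove that the envelope of the area-bisecting lines of a convex body encloses at most $\frac34\ln 2-\frac12$ of its area, with equality only for triangles. This proves a conjecture of Fechtor-Pradines for convex curves. An example shows that the bound fails in the larger class of bisection-convex curves.

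## 1. Introduction

A convex plane body has exactly one area-bisecting line in each direction. If the body is centrally symmetric, these lines are concurrent. In general they envelop a closed curve with cusps, called the bisection envelope, and the area enclosed by this curve is an affine measure of asymmetry. The envelope appears in the theory of floating bodies and Zindler sets ([11]), and has been studied for its own sake in [6], [10] and [16].

Bisecting lines have a well-known discrete counterpart. A $k$-set of a finite set is a subset of $k$ points that can be separated from the others by a line. A halving line passes through two of the points and divides the remaining ones equally. When the points are random, both subjects are governed by one random variable, the area cut off by the line through two random points. In this paper we find the extremal bodies for its whole distribution.

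Let us describe the results. Consider a convex body $K$ of area one, and denote by $A_K$ the area of $K$ to the left of the oriented line through two independent uniform points of $K$. We prove that, if $T$ is a triangle and $D$ is a disc, both of area one, then
$$
\mathbb P(A_T\le\delta)\ \le\ \mathbb P(A_K\le \delta)\ \le\ \mathbb P(A_D\le\delta),\qquad 0\le\delta\le\tfrac12 .
$$

The first consequence concerns $n$ uniform points of $K$. For $1\le k\le n/2-1$, the expected number of $j$-sets with $j\le k$ is smallest exactly for triangles and largest exactly for ellipses. The case $n=4$ is Blaschke's solution of Sylvester's four point problem ([4]). By Efron's identity ([9]), the case $k=1$ amounts to the theorems of Groemer ([13]), Dalla and Larman ([8]) and Giannopoulos ([12]) on the area of a random polygon. Later extensions of Blaschke's theorem, such as [5] and the recent preprint [17], also deal with the convex hull. For deeper levels, Bárány and Steiger proved that the expected number of $k$-sets is $O(n)$ ([2]; see [14] for general distributions). We obtain, for every even $n\geq 4$, the sharp upper bound
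$$
n\Big(\frac1{n/2+1}+\dots+\frac1n\Big)<n\ln 2
$$
for the expected number of halving lines.

The second consequence concerns the bisection envelope. For a triangle it is formed by three arcs of hyperbolas and encloses the fraction $\frac34\ln2-\frac12=0.01986\ldots$ of the area. Fechtor-Pradines conjectured that this fraction is the largest possible ([10]). We prove this for all convex curves, even when the enclosed area is counted with multiplicity, and we show that triangles are the only extremal curves. The setting of [10] is the larger class of bisection-convex curves, which meet each bisecting line in exactly two points. We show by an example that the bound is false in that class.

As in Blaschke's work, we use Steiner symmetrization and shaking. The classical arguments rest on the convexity of the area of a convex hull when its points move along parallel lines (see [5]), and this says nothing directly about deeper levels. We replace it by an exact integral formula. The area cut off by a chord, as a function of the abscissas of its endpoints, satisfies a linear hyperbolic equation. Integrating by parts with this equation, we reduce the problem to the monotonicity of a function of one variable.

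The plan of the paper is the following. Section 2 collects the facts that we need about random chords and the two symmetrizations. In section 3 we prove the integral formula, the stochastic comparison and the theorem on $k$-sets. Section 4 is devoted to the bisection envelope and ends with an inequality for the area distance.

**Notation.** A *body* is a compact convex subset of the plane with area one. The area of a set $S$ is $|S|$, and $[U,V]$ is the determinant of the plane vectors $U$ and $V$. We write $e=e(\theta)=(\cos\theta,\sin\theta)$, $\nu=\nu(\theta)=(-\sin\theta,\cos\theta)$ and $H_n=1+\frac12+\dots+\frac1n$.

## 2. Random chords

### 2.1 The area cut off by a random chord

Let $X$ and $Y$ be independent uniform points of a body $K$, and let $A_K$ be the area of the part of $K$ to the left of the oriented line $XY$. Exchanging $X$ and $Y$ shows that $A_K$ and $1-A_K$ have the same law. Hence this law is invariant under all area-preserving affine maps.

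For $0<a<1$, denote by $L(a,\theta)$ the line with direction $e(\theta)$ that leaves area $a$ on its left, and by $\ell(a,\theta)$ the length of the chord $K\cap L(a,\theta)$.

**Lemma 1.** *The variable $A_K$ has the density*
$$
\varphi_K(a)=\frac16\int_0^{2\pi}\ell(a,\theta)^2\,d\theta ,
$$
*which is continuous on $(0,1)$.*

*Proof.* Write $X=p\nu+t_1e$ and $Y=p\nu+t_2e$, with $t_1<t_2$. Then $dX\,dY=(t_2-t_1)\,dt_1\,dt_2\,dp\,d\theta$. The integral in $t_1,t_2$ over a chord of length $\ell$ is $\ell^3/6$, and $|da|=\ell\,|dp|$ for fixed $\theta$. Since $\ell$ is bounded and continuous in $a$, the density is continuous. ∎

We shall also describe a chord by its endpoints. Suppose that $P=P(u)$ and $Q=Q(v)$ move along smooth arcs of $\partial K$. Put $X=P+\lambda(Q-P)$ and $Y=P+\mu(Q-P)$, with $0<\lambda<\mu<1$. The Jacobian of $(u,v,\lambda,\mu)\mapsto(X,Y)$ has absolute value $(\mu-\lambda)\,|[Q-P,P'][Q-P,Q']|$. So the probability that the line $XY$ enters $K$ at $P(u)$ and leaves it at $Q(v)$ has the element
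$$
\frac16\,\big|[Q-P,P']\,[Q-P,Q']\big|\,du\,dv. \tag{1}
$$

A *weight* is an even continuous function $\psi$ on $[-\frac12,\frac12]$. Borrowing a term from [3], we call it *peaked* if it is non-increasing on $[0,\frac12]$, and *strictly peaked* if it is strictly decreasing there. Define
$$
J_\psi(K)=\mathbb E\,\psi\big(A_K-\tfrac12\big).
$$
Since $\psi$ is even, the area on either side of the line may be used in this definition.

**Lemma 2.** *If $K_i$ and $K$ are bodies with $|K_i\triangle K|\to0$, then $J_\psi(K_i)\to J_\psi(K)$. Moreover, $J_\psi$ attains its maximum and its minimum on the set of all bodies.*

*Proof.* The areas of $K_i$ and $K$ to the left of any line differ by at most $|K_i\triangle K|$. The symmetric difference of $K_i\times K_i$ and $K\times K$ has measure at most $2|K_i\triangle K|$. So the first assertion follows from the uniform continuity of $\psi$. By John's theorem, every body has an area-preserving affine image inside a fixed disc, and the second assertion follows from Blaschke's selection theorem. ∎

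### 2.2 Symmetrization and shaking

Choose any direction as the vertical one and write
$$
K=\{(x,y):\ x_0\le x\le x_1,\ g(x)\le y\le f(x)\},
$$
with $f$ concave and $g$ convex. Let $w=f-g$ and $m=\frac12(f+g)$. The *Steiner symmetral* and the *shaking* of $K$ are the bodies
$$
K^0=\{x_0\le x\le x_1,\ |y|\le w(x)/2\},\qquad K^*=\{x_0\le x\le x_1,\ 0\le y\le w(x)\}.
$$
The three bodies have the same function $w$, and so $(K^*)^0=K^0$. We recall a classical result of Bertrand and Brunn, with its usual proof.

**Proposition 3.** *If $m$ is affine for every choice of the vertical direction, then $K$ is an ellipse.*

*Proof.* For each direction, the affine reflection $(x,y)\mapsto(x,2m(x)-y)$ preserves $K$. It therefore preserves the unique ellipse of least area containing $K$. Make this ellipse a disc by an affine map. The reflections then become the orthogonal reflections in all its diameters, so $K$ becomes a disc. ∎

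### 2.3 Examples

**Example 1.** In the disc $D$, a chord that subtends the angle $2\alpha$ at the center cuts off the area $a=(\alpha-\sin\alpha\cos\alpha)/\pi$ and has $\ell^2=\frac4\pi\sin^2\alpha$. Thus
$$
\varphi_D(a)=\frac43\sin^2\alpha,\qquad \mathbb P(A_D\le a)=a-\frac{2}{3\pi}\sin^3\alpha\cos\alpha .
$$

**Example 2.** Let $T$ have vertices $0,U,V$, with $[U,V]=2$. The chord from $uU$ to $vV$, $0<u,v<1$, cuts off a corner of area $a=uv$. The element (1) is $\frac23uv\,du\,dv$, and its image under $(u,v)\mapsto uv$ is $-\frac23a\ln a\,da$. Adding the three vertices and the two orientations, we get
$$
\varphi_T(a)=-2a\ln a-2(1-a)\ln(1-a),
$$
$$
\mathbb P(A_T\le a)=a-a^2\ln a+(1-a)^2\ln(1-a).
$$
In particular, $\varphi_T(\frac12)=2\ln2$.

## 3. Comparison of area distributions

In this section we compute the change of $J_\psi$ under symmetrization and shaking, and we show that it has a definite sign for peaked weights. This identifies the extremal bodies. We then apply the result to random point sets.

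### 3.1 The area as a function of the endpoints

Let $\Omega=\{(u,v):x_0<u<v<x_1\}$. For $(u,v)\in\Omega$, the vertical chords over $u$ and $v$ are the parallel sides of a trapezoid inscribed in $K$. Denote by $c_+$ the area of the cap of $K$ above its upper side and by $c_-$ the area of the cap below its lower side. Put
$$
c=c_++c_-=\int_u^vw-\frac{v-u}{2}\big(w(u)+w(v)\big),
$$
$$
s=\frac{c_--c_+}{2}=\frac{v-u}{2}\big(m(u)+m(v)\big)-\int_u^v m .
$$
Then $|s|\le c/2$, with equality if and only if $c_+c_-=0$. Define also $\beta$ and $\gamma$ by
$$
\gamma+\beta=\int_{x_0}^uw+\frac{v-u}{2}\,w(u),\qquad
\gamma-\beta=\int_v^{x_1}w+\frac{v-u}{2}\,w(v). \tag{2}
$$
Both right-hand sides are positive and their sum is $1-c$. Hence
$$
|\beta|<\gamma=\frac{1-c}{2}.
$$
All these functions are continuous on $\Omega$. Observe that $c$, $\beta$ and $\gamma$ depend only on $w$, so they are the same for $K$, $K^0$ and $K^*$. On the other hand, $s=0$ for $K^0$ and $s=-c/2$ for $K^*$.

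For $y_1,y_2\in\{f,g\}$, denote by $\frac12+B^{y_1y_2}(u,v)$ the area of the part of $K$ below the line through $(u,y_1(u))$ and $(v,y_2(v))$.

**Lemma 4.** *We have*
$$
B^{ff}=s+\gamma,\qquad B^{gg}=s-\gamma,\qquad B^{fg}=s+\beta,\qquad B^{gf}=s-\beta .
$$

*Proof.* The first two areas are $1-c_+=\frac12+s+\gamma$ and $c_-=\frac12+s-\gamma$. The part of $K$ below the descending diagonal, which joins $(u,f(u))$ to $(v,g(v))$, has three pieces. They are the set $K\cap\{x\le u\}$, the triangle with vertices $(u,f(u))$, $(u,g(u))$, $(v,g(v))$, and the lower cap. By (2), their total area is $\gamma+\beta+c_-=\frac12+s+\beta$. In the same way, the area below the other diagonal is $\gamma-\beta+c_-$. ∎

We say that $K$ is *regular* if $f$ and $g$ are polynomials and $w(x_0)=w(x_1)=0$. The derivatives in the next lemma are, for graphs, those of the area distance in asymptotic parameters computed in [7, section 3.2]. Equation (3) is of Euler–Poisson–Darboux type.

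**Lemma 5.** *If $K$ is regular, each of the four functions $B$ satisfies*
$$
(v-u)B_{uv}=B_u-B_v. \tag{3}
$$
*Moreover, with $\epsilon_B=1$ for $B^{fg},B^{gf}$ and $\epsilon_B=-1$ for $B^{ff},B^{gg}$,*
$$
J_\psi(K)=\frac43\iint_\Omega\ \sum_B\epsilon_B\,\psi(B)\,B_uB_v\ du\,dv. \tag{4}
$$

*Proof.* By lemma 4, up to an additive constant,
$$
B^{y_1y_2}=\int_{x_0}^uy_1-\int_{x_0}^vy_2+\frac{v-u}{2}\big(y_1(u)+y_2(v)\big).
$$
Let $P=(u,y_1(u))$ and $Q=(v,y_2(v))$, and let $\sigma$ be the slope of $PQ$. Then
$$
2B_u=(v-u)\big(y_1'(u)-\sigma\big)=[Q-P,P'],
$$
$$
2B_v=(v-u)\big(y_2'(v)-\sigma\big)=[Q-P,Q'],
$$
and $2B_{uv}=y_1'(u)-y_2'(v)$. This proves (3).

The segment $PQ$ lies in $K$. So $B_u\ge0$ when $y_1=f$ and $B_u\le0$ when $y_1=g$, while $B_v\le0$ when $y_2=f$ and $B_v\ge0$ when $y_2=g$. Thus the element (1) equals $\frac23\epsilon_BB_uB_v\,du\,dv$. Almost every pair $(X,Y)$ in which $X$ has the smaller abscissa belongs to exactly one chord of these four families. The pairs in which $Y$ has the smaller abscissa give the same contribution, and (4) follows. ∎

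### 3.2 An integral formula

Given a weight $\psi$, let $\Psi$ be the even function with $\Psi''=\psi$ and $\Psi(0)=0$. For each $(u,v)\in\Omega$ define
$$
h(t)=\Psi(t+\beta)+\Psi(t-\beta)-\Psi(t+\gamma)-\Psi(t-\gamma),\qquad |t|\le \frac c2=\frac12-\gamma .
$$
This is an even function of $t$, and it is the same for $K$, $K^0$ and $K^*$.

**Proposition 6.** *For every body $K$, every vertical direction and every weight $\psi$,*
$$
J_\psi(K)-J_\psi(K^0)=\frac83\iint_\Omega\frac{h(|s|)-h(0)}{(v-u)^2}\,du\,dv, \tag{5}
$$
$$
J_\psi(K^*)-J_\psi(K)=\frac83\iint_\Omega\frac{h(c/2)-h(|s|)}{(v-u)^2}\,du\,dv. \tag{6}
$$

*Proof.* Formula (6) is the difference of formulas (5) for $K^*$ and for $K$, so it suffices to prove (5). Let $R(u,v)=h(s)-h(0)$. Since $h'(0)=0$ and $|h''|\le4\max|\psi|$,
$$
|R|\le2s^2\max|\psi|,\qquad |s|\le\frac c2\le\frac{v-u}{2}\max w. \tag{7}
$$
In particular the integrand of (5) is bounded.

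Assume first that $K$ is regular. Then $K^0$ is regular too. If $B$ satisfies (3) and $Z=\Psi(B)$, then
$$
Z_{uv}=\psi(B)B_uB_v+\frac{Z_u-Z_v}{v-u},
$$
and therefore
$$
\psi(B)B_uB_v=Z_{uv}-(\partial_u-\partial_v)\Big(\frac{Z}{v-u}\Big)+\frac{2Z}{(v-u)^2}.
$$
The right-hand side is linear in $Z$. By lemma 4, the sum $\sum_B\epsilon_B\Psi(B)$ equals $h(s)$ for $K$ and $h(0)$ for $K^0$. So (4) gives
$$
J_\psi(K)-J_\psi(K^0)=\frac43\iint_\Omega\Big(R_{uv}-(\partial_u-\partial_v)\Big(\frac{R}{v-u}\Big)+\frac{2R}{(v-u)^2}\Big)du\,dv. \tag{8}
$$

The function $R$ is of class $C^2$ on the closed triangle $\overline\Omega$. By (2), $|\beta|=\gamma$ on the sides $u=x_0$ and $v=x_1$, so $R$ vanishes on these sides. Near the third side, $s=O((v-u)^3)$, because $s$ is the error of the trapezoidal rule for a polynomial. Hence $R=O((v-u)^6)$ by (7), and the gradient of $R$ vanishes on the diagonal.

Now integrate over the part of $\Omega$ where $v-u\ge\eta$. The first term of (8) has integral $-\int_{x_0}^{x_1-\eta}R_u(u,u+\eta)\,du$. By the divergence theorem, the second reduces to a constant multiple of $\eta^{-1}\int_{x_0}^{x_1-\eta}R(u,u+\eta)\,du$. Both tend to zero with $\eta$, which proves (5) for regular bodies.

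For an arbitrary body, replace the values of $f$ and $g$ at $x_0$ and $x_1$ by those of $m$. The new functions are still concave and convex, respectively. Their Bernstein polynomials $f_i$ and $g_i$ on $[x_0,x_1]$ are concave and convex, satisfy $g_i\le f_i$, and agree at the endpoints. They are uniformly bounded and converge to $f$ and $g$ at every interior point. Dividing both by $\int(f_i-g_i)$, which tends to one, we obtain regular bodies $K_i$ with $|K_i\triangle K|\to0$ and $|K_i^0\triangle K^0|\to0$.

By lemma 2, the left-hand side of (5) for $K_i$ converges to that for $K$. The functions $s,\beta,\gamma$ converge pointwise on $\Omega$, and the integrands are uniformly bounded by (7). So the right-hand side converges as well. ∎

### 3.3 The extremal property of triangles and ellipses

We can now state the comparison theorem.

**Theorem 7.** *For every body $K$ and every peaked weight $\psi$,*
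$$
J_\psi(D)\le J_\psi(K)\le J_\psi(T). \tag{9}
$$
*If $\psi$ is strictly peaked, equality holds on the left only for ellipses and on the right only for triangles. Moreover, for $0\le\delta\le\frac12$,*
$$
\mathbb P(A_T\le\delta)\le\mathbb P(A_K\le\delta)\le\mathbb P(A_D\le\delta). \tag{10}
$$

The two bounds in (10) are given explicitly in examples 1 and 2.

#### 3.3.1 Monotonicity of the integrand

The function $h$ need not be convex, but it is monotone on each side of the origin.

**Lemma 8.** *If $\psi$ is peaked, then $h$ is non-decreasing on $[0,c/2]$. If $\psi$ is strictly peaked, then $h$ is strictly increasing there.*

*Proof.* Since $\psi$ is even,
$$
h'(t)=\big(\Psi'(t-|\beta|)-\Psi'(t-\gamma)\big)-\big(\Psi'(t+\gamma)-\Psi'(t+|\beta|)\big)
=\int_{|\beta|}^{\gamma}\big(\psi(|r-t|)-\psi(r+t)\big)\,dr .
$$
Now use that $|\beta|<\gamma$ and that $|r-t|<r+t$ for positive $r$ and $t$. ∎

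#### 3.3.2 Proof of theorem 7

Suppose first that $\psi$ is strictly peaked. By lemma 8, the integrands of (5) and (6) are non-negative, and they are continuous on $\Omega$. By lemma 2, $J_\psi$ has a minimizer and a maximizer.

Let $K$ be any minimizer. For every vertical direction the integral (5) must vanish, so $s=0$ on $\Omega$. Thus the trapezoidal rule is exact for $m$ on every subinterval. Applying this to $[u,z]$, $[z,v]$ and $[u,v]$, we get
$$
(v-u)\,m(z)=(v-z)\,m(u)+(z-u)\,m(v).
$$
So $m$ is affine, and $K$ is an ellipse by proposition 3.

Let $K$ be any maximizer. For every vertical direction the integral (6) must vanish, so $c_+c_-=0$ on $\Omega$. If $K$ is not a triangle, it has four extreme points $Z_1,Z_2,Z_3,Z_4$, in cyclic order. Take the direction of $Z_1Z_3$ as the vertical one. The common abscissa $z$ of these two points lies in $(x_0,x_1)$, and neither $f$ nor $g$ is affine in a neighborhood of $z$. Hence $c_+>0$ and $c_->0$ whenever $u<z<v$, a contradiction. By affine invariance, this proves (9) and its equality cases for strictly peaked weights.

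If $\psi$ is only peaked, apply (9) to $\psi(r)-\eta r^2$ and let $\eta\downarrow0$. Finally, the indicator function of $[\delta-\frac12,\frac12-\delta]$ is a decreasing limit of peaked weights. So (9) holds also for the quantity
$$
\mathbb P(\delta\le A_K\le1-\delta)=1-2\,\mathbb P(A_K\le\delta),
$$
and this is (10). ∎

### 3.4 $k$-sets and halving lines of random points

Take $n\ge4$ independent uniform points of $K$. Almost surely no three of them are collinear. For $1\le j\le n-1$, denote by $S_j$ the number of $j$-sets, and let $S_{\le k}=S_1+\dots+S_k$. It is well known that $S_j$ is also the number of ordered pairs of the points whose oriented line has exactly $j-1$ of the points on its left (see [1]).

**Theorem 9.** *Let $1\le k\le n/2-1$. Then*
$$
\mathbb E_T\,S_{\le k}\le\mathbb E_K\,S_{\le k}\le\mathbb E_D\,S_{\le k},
$$
*with equality on the left only for triangles and on the right only for ellipses.*

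*If $n$ is even, the expected number of halving lines is at most $n(H_n-H_{n/2})$, with equality exactly for triangles, and it is smallest exactly for ellipses.*

*Proof.* Given the first two points, the number of the others to the left of their line is binomial with parameters $n-2$ and $A_K$. So
$$
\mathbb E_KS_j=n(n-1)\binom{n-2}{j-1}\int_0^1a^{j-1}(1-a)^{n-1-j}\varphi_K(a)\,da. \tag{11}
$$
Consider the weight defined by
$$
\psi\big(a-\tfrac12\big)=\sum_{i=k}^{n-2-k}\binom{n-2}{i}a^i(1-a)^{n-2-i}.
$$
Since $\varphi_K(a)=\varphi_K(1-a)$, formula (11) gives
$$
\mathbb E_KS_{\le k}=\binom n2\big(1-J_\psi(K)\big).
$$
The derivative of $\psi(a-\frac12)$ telescopes to
$$
(n-2)\binom{n-3}{k-1}\big(a(1-a)\big)^{k-1}\Big((1-a)^{n-1-2k}-a^{n-1-2k}\Big).
$$
It is negative on $(\frac12,1)$, because $n-1-2k\ge1$. So $\psi$ is strictly peaked, and theorem 7 gives the first assertion.

For even $n$, the number of halving lines is $\frac12S_{n/2}=\binom n2-S_{\le n/2-1}$. It remains to compute its mean for the triangle. Substituting the density of example 2 in (11) and using
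$$
-\int_0^1a^p(1-a)^q\ln a\,da=\frac{p!\,q!}{(p+q+1)!}\,(H_{p+q+1}-H_p),
$$
we find
$$
\mathbb E_TS_j=2j(H_n-H_j)+2(n-j)(H_n-H_{n-j}).
$$
The case $j=n/2$ completes the proof. ∎

## 4. Bisection envelopes

In this section we express the area of the bisection envelope in terms of $\varphi_K(\frac12)$. The sharp bound then follows from theorem 7 by concentrating the weight at the origin. Strict inequalities may be lost in this limit, so the equality case needs an additional geometric lemma.

### 4.1 Definition and properties of the envelope

Fix $a\in(0,1)$ and write $L(a,\theta)=\{p(\theta)\nu+te:\ t\in\mathbb R\}$. Among lines that meet the interior of $K$, the endpoints of the chord are locally Lipschitz functions of $(p,\theta)$. The area on the left is of class $C^1$, with partial derivatives $-\ell$ and $-\int t\,dt$, the integral being taken over the chord. It follows that $p(\theta)$ is of class $C^1$ and that the midpoint of the chord is
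$$
M(\theta)=p\,\nu-p'e .
$$
This is the classical fact that chords cutting off a constant area touch their envelope at their midpoints. The curve $M$ is Lipschitz.

For $a=\frac12$, the curve $M$ has period $\pi$ and is called the *bisection envelope*. The area that it encloses, counted with multiplicity and with the clockwise orientation as positive, is
$$
I(K)=-\frac12\int_0^\pi[M,M']\,d\theta .
$$

Denote by $N_a(z)$ the number of $\theta\in[0,2\pi)$ such that $z\in L(a,\theta)$. The number of bisecting lines through $z$ is $\frac12N_{1/2}(z)$, and it is at least one by the intermediate value theorem. The second identity below is a Holditch-type relation; versions of it appear in [10] and [11].

**Lemma 10.** *For every body $K$,*
$$
\int_KN_a(z)\,dz=\frac32\,\varphi_K(a),\qquad I(K)=\frac38\,\varphi_K\big(\tfrac12\big)-\frac12 .
$$

*Proof.* The Jacobian of $(\theta,t)\mapsto p\nu+te$ has absolute value $|t+p'|$, which is the distance to the midpoint. Its integral over the chord is $\ell^2/4$. The area formula and lemma 1 give the first identity.

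Now let $a=\frac12$ and $V=\frac12\ell e$, so that $V(\theta+\pi)=-V(\theta)$. The endpoint $M+V$ describes a Lipschitz loop in $\partial K$. This loop has degree one, as one sees by translating all the lines continuously until they pass through a fixed interior point. In Green's formula the mixed terms change sign under $\theta\mapsto\theta+\pi$, so they cancel. We are left with
$$
1=\frac12\int_0^{2\pi}[M+V,M'+V']\,d\theta=-2I(K)+\frac18\int_0^{2\pi}\ell^2\,d\theta=-2I(K)+\frac34\,\varphi_K\big(\tfrac12\big),
$$
which is the second identity. ∎

Combining the two identities, we get $I(K)=\frac12\int_K(\frac12N_{1/2}-1)\,dz$. So $I(K)\ge0$, and the points that lie on three or more bisecting lines form a set of area at most $I(K)$.

### 4.2 The largest envelope

**Theorem 11.** *Every body $K$ satisfies*
$$
I(K)\le\frac34\ln2-\frac12 ,
$$
*with equality if and only if $K$ is a triangle.*

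By lemmas 1 and 10, the inequality is equivalent to $\varphi_K(\frac12)\le2\ln2$, and also to
$$
\int_0^\pi\ell\big(\tfrac12,\theta\big)^2d\theta\le6\ln2 .
$$
It says, too, that the mean number of bisecting lines through a point of $K$ is at most $\frac32\ln2$.

#### 4.2.1 An inscribed trapezoid

**Lemma 12.** *If $K$ is not a triangle, there are a vertical direction and a point $(u,v)\in\Omega$ such that $c_+>0$, $c_->0$, and one diagonal of the corresponding trapezoid bisects $K$.*

*Proof.* We first choose the diagonal. Two distinct bisecting lines meet in the interior of $K$, since otherwise one half of $K$ would strictly contain another. In particular, each boundary point lies on at most one bisecting line.

Take four extreme points of $K$. Only finitely many of the lines $L(\frac12,\theta)$, $0\le\theta<2\pi$, pass through one of them. For the other values of $\theta$, let $\kappa(\theta)$ be the number of these four points on the left of the line. Then $\kappa$ is locally constant and $\kappa(\theta+\pi)=4-\kappa(\theta)$.

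At an exceptional value, the line contains one or two of the points. In the first case $\kappa$ changes by at most one. In the second case the two points are the endpoints of the chord. Every other bisecting line separates them, so $\kappa$ does not change. Therefore $\kappa=2$ on some open interval.

Since $K$ has at most countably many corners, we can choose $\theta$ in this interval so that the endpoints $P$ and $Q$ of the chord have unique supporting lines $t_P$ and $t_Q$. Each half of $K$ has two extreme points off the line $PQ$, so neither half is a triangle.

Take coordinates with $P=(0,0)$ and $Q$ on the positive horizontal axis. Let $\alpha_Q\in(0,\pi)$ be the angle of the upper half at $Q$, and $\alpha_P\in(0,\pi)$ the angle of the lower half at $P$. After a half-turn exchanging $P$ and $Q$, we may assume that $\alpha_Q\le\alpha_P$.

For $0<\alpha<\alpha_Q$, consider the ray from $Q$ with direction $(-\cos\alpha,\sin\alpha)$ and the ray from $P$ with the opposite direction. Both enter the interior of $K$, and they leave $K$ at points $Q_\alpha$ and $P_\alpha$, respectively. The trapezoid $PP_\alpha QQ_\alpha$ has the parallel sides $PP_\alpha$ and $QQ_\alpha$ and the bisecting diagonal $PQ$. We claim that, for $\alpha$ close to $\alpha_Q$, neither of its other two sides is contained in $\partial K$.

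If $QP_\alpha\subset\partial K$, then $P_\alpha\in t_Q$. As $\alpha\to\alpha_Q$, the line $PP_\alpha$ becomes parallel to $t_Q$, and $P\notin t_Q$. So the intersection of these two lines goes to infinity, and it cannot be the point $P_\alpha\in K$.

If $PQ_\alpha\subset\partial K$, then $Q_\alpha\in t_P$. Suppose that this happens along a sequence $\alpha\to\alpha_Q$. A subsequence of the points $Q_\alpha$ converges to a point $Z\in t_P\cap t_Q$ of the upper half. This half then contains the triangle $PQZ$. It is also contained in that triangle, because $t_P$ and $t_Q$ are supporting lines. But the upper half is not a triangle, and the claim is proved.

Fix such an $\alpha$ and take the direction of $PP_\alpha$ as the vertical one. The two parallel sides meet the interior of $K$, so their abscissas define a point of $\Omega$. By the claim, both caps have positive area. ∎

#### 4.2.2 Proof of theorem 11

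For small $\eta>0$, consider the peaked weight
$$
\psi_\eta(r)=\eta^{-1}\max(1-|r|/\eta,\,0).
$$
By lemma 1, $J_{\psi_\eta}(K)\to\varphi_K(\frac12)$ as $\eta\to0$. So theorem 7 and example 2 give $\varphi_K(\frac12)\le2\ln2$ for every body, with equality for triangles.

Suppose now that $K$ is not a triangle, and choose the vertical direction of lemma 12. As $\eta\to0$, the functions $\Psi_\eta(r)$ converge to $|r|/2$. Hence, for $t\ge0$,
$$
h_\eta(t)\to\max(t,|\beta|)-\max(t,\gamma).
$$
It follows that $h_\eta(c/2)-h_\eta(|s|)$ converges to the length $\Lambda(u,v)$ of the intersection of the intervals $(|s|,c/2)$ and $(|\beta|,\gamma)$. The integrands of (6) are non-negative, so Fatou's lemma gives
$$
\varphi_{K^*}\big(\tfrac12\big)-\varphi_K\big(\tfrac12\big)\ \ge\ \frac83\iint_\Omega\frac{\Lambda(u,v)}{(v-u)^2}\,du\,dv .
$$

At the point $(u,v)$ of lemma 12, one of the diagonals bisects $K$, so $|s|=|\beta|$ by lemma 4. Also $|s|<c/2$, because both caps are positive, and $|\beta|<\gamma$. Thus the two intervals are non-empty and have the same left endpoint, so $\Lambda(u,v)>0$. Since $\Lambda$ is continuous and non-negative, we conclude that
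$$
\varphi_K\big(\tfrac12\big)<\varphi_{K^*}\big(\tfrac12\big)\le2\ln2 .
$$
Lemma 10 now gives the strict inequality for $I(K)$. ∎

### 4.3 A bisection-convex example

The following curve belongs to the classical family of Zindler curves, whose bisecting chords have constant length (see [11]). It shows that convexity cannot be weakened to bisection-convexity in theorem 11.

**Example 3.** Let $p=\cos3\theta$, $M=p\nu-p'e$ and $\Gamma=M+9e$. Then $M$ has period $\pi$, $M'=8\cos3\theta\,e$ and $\Gamma'=8\cos3\theta\,e+9\nu\neq0$. For $0<\alpha<\pi$,
$$
\big(M(\theta+\alpha)-M(\theta)\big)\cdot\nu(\theta)=8\int_0^\alpha\cos3(\theta+t)\sin t\,dt=-8\int_\alpha^\pi\cos3(\theta+t)\sin t\,dt .
$$
The absolute value of this number is at most $8(1-|\cos\alpha|)\le8\sin\alpha$. Hence
$$
\big(\Gamma(\theta+\alpha)-M(\theta)\big)\cdot\nu(\theta)\ge\sin\alpha>0 .
$$
Replacing $\theta$ by $\theta+\pi$ gives the opposite sign on the other half of the curve. So the line through $M(\theta)$ with direction $e(\theta)$ meets $\Gamma$ only at the parameters $\theta$ and $\theta+\pi$, and $\Gamma$ is a simple curve.

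These chords touch their envelope at their midpoints, so the area on their left is constant. Since $\theta\mapsto\theta+\pi$ exchanges the two sides, they are the bisecting chords, and $\Gamma$ is bisection-convex.

The envelope encloses the area $4\int_0^\pi\cos^23\theta\,d\theta=2\pi$. By Green's formula, as in lemma 10, $\Gamma$ encloses the area $81\pi-4\pi=77\pi$. The ratio is
$$
\frac2{77}=0.0259\ldots>\frac34\ln2-\frac12 .
$$

### 4.4 An inequality for the area distance

For $z\in K$, let $d_K(z)$ be the least area cut off from $K$ by a line through $z$. This is the halfspace depth of $z$, and it is twice the area distance of [7]. The sets $\{d_K\ge a\}$ are the floating bodies of $K$ (see [15]).

**Proposition 13.** *For every body $K$ and every $0\le\delta\le\frac12$,*
$$
\int_K\min(d_K,\delta)\,dz\ \ge\ \int_D\min(d_D,\delta)\,dz .
$$

*Proof.* Suppose that $d_K(z)<a<\frac12$. As an oriented line turns once around $z$, the area on its left takes values below and above $a$. Hence $N_a(z)\ge2$, and lemma 10 gives
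$$
|\{d_K<a\}|\le\tfrac34\,\varphi_K(a).
$$
For the disc, both sides equal $\sin^2\alpha$, in the notation of example 1. By (10),
$$
\int_K\min(d_K,\delta)\,dz=\delta-\int_0^\delta|\{d_K<a\}|\,da\ \ge\ \delta-\tfrac34\,\mathbb P(A_K\le\delta)\ \ge\ \delta-\tfrac34\,\mathbb P(A_D\le\delta),
$$
and the last expression is $\int_D\min(d_D,\delta)\,dz$. ∎

## 5. Conclusions

Random chords divide a triangle more evenly, and an ellipse less evenly, than any other convex plane body. This holds for the whole distribution of the area cut off, and formulas (5) and (6) measure the effect of each symmetrization exactly.

For random point sets, the comparison determines the extremal bodies for $(\le k)$-sets at every level, from the convex hull to the halving lines. For bisecting lines, it gives the sharp bound on the area of the envelope of a convex curve, together with its equality case.

Two questions are not answered here: the best constant for bisection-convex curves, and the analogue of theorem 7 for hyperplanes through random points in higher dimensions.

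## References

[1] A. Andrzejak and E. Welzl. In between $k$-sets, $j$-facets, and $i$-faces: $(i,j)$-partitions. *Discrete Comput. Geom.* 29 (2003), 105–131.

[2] I. Bárány and W. Steiger. On the expected number of $k$-sets. *Discrete Comput. Geom.* 11 (1994), 243–263.

[3] Z. W. Birnbaum. On random variables with comparable peakedness. *Ann. Math. Statist.* 19 (1948), 76–81.

[4] W. Blaschke. Über affine Geometrie XI: Lösung des "Vierpunktproblems" von Sylvester aus der Theorie der geometrischen Wahrscheinlichkeiten. *Leipziger Berichte* 69 (1917), 436–453.

[5] S. Campi, A. Colesanti and P. Gronchi. A note on Sylvester's problem for random polytopes in a convex body. *Rend. Istit. Mat. Univ. Trieste* 31 (1999), 79–94.

[6] N. Chevallier, A. Fruchard and C. Vîlcu. Envelopes of $\alpha$-sections. arXiv:1509.02084.

[7] M. Craizer, M. Alvim and R. Teixeira. Area distances of convex plane curves and improper affine spheres. arXiv:0710.1854.

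[8] L. Dalla and D. G. Larman. Volumes of a random polytope in a convex set. In *Applied Geometry and Discrete Mathematics*, DIMACS Series 4, Amer. Math. Soc., 1991, 175–180.

[9] B. Efron. The convex hull of a random set of points. *Biometrika* 52 (1965), 331–343.

[10] N. Fechtor-Pradines. Bisection envelopes. *Involve* 8 (2015), 307–328.

[11] N. Fusco and A. Pratelli. On a conjecture by Auerbach. *J. Eur. Math. Soc.* 13 (2011), 1633–1676.

[12] A. Giannopoulos. On the mean value of the area of a random polygon in a plane convex body. *Mathematika* 39 (1992), 279–290.

[13] H. Groemer. On the mean value of the volume of a random polytope in a convex set. *Arch. Math.* 25 (1974), 86–90.

[14] B. Leroux and L. Rademacher. Improved bounds for the expected number of $k$-sets. *Discrete Comput. Geom.* (2023); arXiv:2106.04782.

[15] S. Nagy, C. Schütt and E. M. Werner. Halfspace depth and floating body. *Statist. Surv.* 13 (2019), 52–118.

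[16] U. Persson. Bisecting lines of convex regions. *Normat* 59 (2011), 67–81.

[17] Ellipsoids maximize the probability of convex position. Preprint, arXiv:2612.50847.
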